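\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\fomp}{\textsf{Fully Online Matching}\xspace}
\newcommand{\obmp}{\textsf{Online Bipartite Matching}\xspace}
\newcommand{\ranking}{\textsf{Ranking}\xspace}
\newcommand{\Ex}{\operatorname{\mathbf E}}
\newcommand{\vecmv}{\vec{y}_{\text{-}v}}

\title{Fully Online Ranking without Compensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang et al.\ (STOC 2018) that Ranking is $0.5211$-competitive for fully online matching in general graphs. The proof yields the slightly larger ratio $\frac{47}{90}>0.5222$.
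The original analysis, as well as the $0.539$ bound of Derakhshan and Yu (2026), passes part of the gain of a matched edge to a third vertex. We show that, for the original theorem, splitting the gain between the two endpoints is enough.
Our argument uses the idea of a backup neighbor, due to Derakhshan et al.\ (SODA 2026), in the form of a single question: does a vertex have at least two options at its deadline?
It needs no victims or marginal ranks, and its calculations amount to completing one square and integrating two piecewise linear functions.
\end{abstract}

\section{Introduction}

In \obmp, one side of a bipartite graph is given, and the vertices of the other side must be matched as they arrive.
The \ranking algorithm of Karp et al.~\cite{KVV90} orders the given side at random and always uses the first available neighbor. Its competitive ratio is $1-\frac1e$, which is optimal.
After several rounds of simplification~\cite{GM08,BM08,DJK13,EFFS21}, this guarantee now has a proof of about one page.

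Many markets, however, have no given side, or no sides at all. In ride-sharing, for example, any two compatible passengers can be paired, and each is willing to wait only for a while.

\paragraph{The Fully Online Model.}
Huang et al.~\cite{HKTWZZ18} proposed \fomp to describe such markets.
An instance is a graph $G=(V,E)$, not necessarily bipartite, together with a sequence of events, two for each vertex $v$:
\begin{itemize}
\item its \emph{arrival}, when the algorithm learns the edges joining $v$ to earlier arrivals;
\item its \emph{deadline}, which follows the arrivals of $v$ and all its neighbors, and after which $v$ can no longer be matched.
\end{itemize}
Matches are irrevocable, and the goal is a matching of maximum size.

Any maximal matching is within a factor $0.5$ of the optimum.
The main theorem of~\cite{HKTWZZ18} is that \ranking, with a random order on all vertices, achieves $0.5211$.
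Its proof is much longer than those for the one-sided model. Does this theorem also have a short proof?

\subsection{Our Results and Techniques}

We answer this question with an elementary, self-contained proof of the following bound.

\begin{theorem}\label{th:general}
For \fomp in general graphs, the competitive ratio of \ranking is at least $\frac{47}{90}>0.5222$.
\end{theorem}

The contribution is the proof rather than the constant: Derakhshan and Yu~\cite{DY26} obtain $0.539$ by a considerably longer analysis.

\paragraph{Earlier Analyses.}
The randomized primal dual technique of Devanur et al.~\cite{DJK13} divides the gain of each matched edge between its endpoints, and then bounds the expected joint gain of any two adjacent vertices $u$ and $v$.
Say that $u$ has the earlier deadline. One compares the run on $G$ with the run on $G-v$.
If $G$ is bipartite, putting $v$ back never hurts $u$. If it is not, putting $v$ back can start a chain of changes that leaves $u$ unmatched.

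Huang et al.~\cite{HKTWZZ18} make up for this loss by having matched vertices pay \emph{compensation} to unmatched \emph{victims}.
To account for the payments, they follow alternating paths through two sequences of rank thresholds, and then minimize an expression in three variables that involves two charging functions.
Derakhshan and Yu~\cite{DY26} also use victims and compensation, in combination with the backups described next.

\paragraph{Our Techniques (Counting Neighbors).}
We use no compensation. Instead, we count the unmatched neighbors that $u$ has at its deadline in $G-v$.
If there are at least two, then $u$ is safe, because putting $v$ back takes away at most one of them.
If there is only one, say $z$, then conditioning on this fact can only push the rank of $z$ upward. So when $v$ is available too, $u$ has a good chance of preferring $v$ to $z$, in which case $u$ and $v$ keep the entire gain of an edge.

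Both observations are due to Derakhshan, Roghani, Saneian and Yu~\cite{DRSY26a}, whose work is the closest to ours. They call the second option of a vertex its \emph{backup}.
They study the variant of \ranking in which the random order also determines when the vertices act, so their theorem does not cover adversarial deadlines.
For that variant they avoid compensation, remark that backups allow a simple proof of a ratio $0.5+\epsilon$, and reach $0.5469$ by solving a factor-revealing linear program.
We show that the two observations suffice under adversarial deadlines as well, and that they give the full theorem of~\cite{HKTWZZ18} by hand.

\paragraph{Our Techniques (Fixed Shares and a Discount).}
The calculation is short because of how we divide the gain.
A chosen vertex gets a fixed share, minus a discount that depends only on its own rank.
In the analysis we deduct the discount from every vertex, chosen or not, so that its expected cost is a constant.
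After that, all chosen vertices are worth the same, and we never need to know for which ranks a vertex is chosen. This is why no marginal ranks or threshold sequences appear.

\subsection{Other Related Works}

For bipartite graphs in the fully online model, Huang et al.~\cite{HKTWZZ18} also gave a guarantee of $0.5541$ and two hardness results, which we do not revisit.
The ratio of \ranking on bipartite graphs was later determined to be approximately $0.567$~\cite{HPTTWZ19}, and a different algorithm achieves $0.569$~\cite{HTWZ20}.

In oblivious matching, the algorithm chooses the order in which the vertices act.
For the variant of \ranking mentioned above, Chan et al.~\cite{CCWZ14} proved a ratio of $0.523$, which has since risen to $0.5469$~\cite{DRSY26a} and $0.560$~\cite{DY26}.
Derakhshan et al.~\cite{DRSY26b} gave a simple counting proof of $0.505$ for the same variant.
Tang et al.~\cite{TWZ20} obtained $0.531$ for a random decision order with arbitrary preferences, using another compensation rule.

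\section{Preliminaries}\label{sec:preliminary}

The instance is fixed before the algorithm draws its random bits.
An algorithm is $F$-competitive if, on every instance, its matching $M$ satisfies $\Ex[|M|]\ge F\cdot|M^*|$, where $M^*$ is a maximum matching of $G$.

\subsection{Ranking Algorithm and Two Basic Properties}

\begin{center}
\fbox{\parbox{0.92\textwidth}{%
\textbf{The \ranking algorithm.}
Each vertex $v$ draws an independent uniform \emph{rank} $y_v\in[0,1)$ when it arrives.
A vertex that is still unmatched at its deadline chooses its unmatched neighbor of smallest rank, if it has one, and the two are matched.}}
\end{center}

Ties have probability zero; we break them by a fixed order.
A vertex left unmatched at its deadline has only matched neighbors, so it is never chosen afterwards.
Also, every neighbor of a vertex has arrived by its deadline.
Hence we may ignore arrivals: all vertices start out unmatched, and the deadlines are processed one after another.

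\begin{definition}[Active, Passive~\cite{HKTWZZ18}]
When $u$ chooses $v$, we call $u$ \emph{active} and $v$ \emph{passive}.
\end{definition}

The \emph{run on $G-x$} omits the vertex $x$ and keeps the ranks and deadlines of all others.
The next two lemmas are weak forms of the standard monotonicity and alternating path properties of \ranking (see, e.g.,~\cite{BM08,HKTWZZ18,DRSY26a}).
Each is proved in one paragraph in Appendix~\ref{appendix:preli}.

\begin{lemma}[Unmatched Vertex]\label{lemma:unmatched}
Suppose that $x$ is unmatched at some moment of the run on $G$. Then the matching built up to that moment does not change if we (1) delete $x$, or (2) increase $y_x$.
\end{lemma}

\begin{lemma}[One-Vertex Difference]\label{lemma:difference}
At every moment, the sets of unmatched vertices in the runs on $G$ and on $G-x$ differ in exactly one vertex.
\end{lemma}

\subsection{Randomized Primal Dual}

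We follow Devanur et al.~\cite{DJK13}, except that we let each matched edge be worth $9$ to keep the numbers simple.
Suppose that non-negative random variables $(\alpha_x)_{x\in V}$ always sum to $9|M|$. Since the edges of $M^*$ are disjoint,
\begin{equation}\label{eq:dual}
9\Ex[|M|]\;=\;\sum_{x\in V}\Ex[\alpha_x]\;\ge\;\sum_{(u,v)\in M^*}\Ex[\alpha_u+\alpha_v].
\end{equation}
Thus it suffices to find such variables with $\Ex[\alpha_u+\alpha_v]\ge 4.7$ for every edge $(u,v)$.

\section{General Graphs}\label{sec:general}

\paragraph{Dual Assignment.}
Define the \emph{discount} $d(y)=\max\{0,\,1-5y\}$. Whenever a vertex $w$ chooses a vertex $z$, set
\[
\alpha_w=4+d(y_z),\qquad \alpha_z=5-d(y_z).
\]
Vertices that stay unmatched get $0$. These variables are non-negative and sum to $9|M|$.

For every vertex $x$, let $\beta_x=\alpha_x+d(y_x)$. We will use only the following properties:
\begin{itemize}
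\item $\beta_x\ge0$ always;
\item $\beta_x=5$ if $x$ is passive;
\item $\beta_x\ge 4+d(r)=\max\{4,\,5-5r\}$ if $x$ chooses a vertex of rank $r$.
\end{itemize}

\paragraph{Randomized Primal Dual Analysis.}
The theorem will follow from the next lemma.

\begin{lemma}\label{lemma:main}
For every edge $(u,v)$, we have $\Ex[\beta_u+\beta_v]\ge 4.9$.
\end{lemma}

Fix the edge, and let $u$ be the endpoint with the earlier deadline.
Call a vertex \emph{free in $G$} if it is unmatched just before the deadline of $u$ in the run on $G$. Define \emph{free in $G-v$} in the same way for the vertices of $G-v$.
We record two facts.
\begin{itemize}
\item[(a)] If $u$ or $v$ is not free in $G$, then it is passive, since it was matched before its own deadline.
\item[(b)] If $v$ is free in $G$, then every other vertex is free in $G$ exactly when it is free in $G-v$. This is Lemma~\ref{lemma:unmatched}(1).
\end{itemize}
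Exactly one of the following events occurs in the run on $G-v$:
\begin{itemize}
\item[$A$:] $u$ is not free;
\item[$B$:] $u$ is free and has at least two free neighbors;
\item[$C$:] $u$ is free and has at most one free neighbor.
\end{itemize}
These events are determined by the ranks $\vecmv$ of the vertices other than $v$, so they are independent of $y_v$.
We treat them in turn. Whenever we condition, events of probability zero are ignored.

\begin{lemma}[Already Matched]\label{lemma:A}
$\Ex[\beta_u+\beta_v\mid A]\ge 5$.
\end{lemma}
\begin{proof}
By (b), $u$ and $v$ are not both free in $G$. By (a), one of them is passive.
\end{proof}

\begin{lemma}[Backup]\label{lemma:B}
$\Ex[\beta_u+\beta_v\mid B]\ge 4.95$.
\end{lemma}
\begin{proof}
Fix any $\vecmv$ for which $B$ occurs. Let $N$ be the set of free neighbors of $u$ in $G-v$, and let $r$ be the smallest rank in $N$. Consider the run on $G$.

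If $v$ is not free, then $\beta_v=5$ by (a). Since $|N|\ge2$, Lemma~\ref{lemma:difference} shows that some vertex of $N$ is free in $G$. Hence $u$ is matched, at its deadline or earlier, and $\beta_u+\beta_v\ge 4+5=9$.

If $v$ is free, then by (b), $u$ is free and chooses from $N\cup\{v\}$. For $y_v<r$ it chooses $v$, and $\beta_u+\beta_v\ge9$. For $y_v\ge r$ it chooses a vertex of rank $r$, and $\beta_u\ge5-5r$.

In either case, $\beta_u+\beta_v$ is at least $9$ when $y_v<r$, and at least $5-5r$ otherwise. Therefore
\[
\Ex_{y_v}[\beta_u+\beta_v]\;\ge\;9r+5(1-r)^2\;=\;4.95+5(r-0.1)^2\;\ge\;4.95. \qedhere
\]
\end{proof}

In the last case we also use the randomness of a third vertex, the only competitor of $v$.

\begin{lemma}[No Backup]\label{lemma:C}
$\Ex[\beta_u+\beta_v\mid C]\ge 4.9$.
\end{lemma}
\begin{proof}
Fix $y_v=y$, and leave the other ranks random.
For each neighbor $z\ne v$ of $u$, let $C_z$ be the event that, in $G$, the vertex $u$ is free and its free neighbors are exactly $v$ and $z$.
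These events are disjoint, and by (b) they are contained in $C$.

Suppose that $C$ occurs but no $C_z$ does. If $v$ is not free in $G$, it is passive by (a). If it is free, then by (b), $u$ is free and $v$ is its only free neighbor, so $u$ chooses $v$. Either way, $\beta_v=5$.

Next, condition on $C_z$ and on all ranks other than $y_z$.
By Lemma~\ref{lemma:unmatched}(2), increasing $y_z$ preserves $C_z$.
Hence $y_z$ is uniform on a subinterval of $[0,1)$ whose right endpoint is $1$, and so $y_z>y$ with probability at least $1-y$.
When this happens, $u$ chooses $v$ and $\beta_v=5$.
Moreover, $u$ is active whenever $C_z$ occurs, so $\beta_u\ge4$.
The conditional expectation of $\beta_u+\beta_v$ is thus at least $4+5(1-y)=9-5y$.

Together, these give $\Ex[\beta_u+\beta_v\mid C,\ y_v=y]\ge\min\{5,\,9-5y\}$. As $C$ is independent of $y_v$,
\[
\Ex[\beta_u+\beta_v\mid C]\;\ge\;\int_0^1\min\{5,\,9-5y\}\,\mathrm{d}y\;=\;0.8\cdot5+0.2\cdot4.5\;=\;4.9. \qedhere
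\]
\end{proof}

Averaging the bounds of Lemmas~\ref{lemma:A}, \ref{lemma:B} and~\ref{lemma:C} gives Lemma~\ref{lemma:main}.

\begin{proof}[Proof of Theorem~\ref{th:general}]
Every vertex $x$ has $\Ex[d(y_x)]=\int_0^{1/5}(1-5y)\,\mathrm{d}y=0.1$. By Lemma~\ref{lemma:main}, every edge $(u,v)$ therefore satisfies
\[
\Ex[\alpha_u+\alpha_v]\;=\;\Ex[\beta_u+\beta_v]-0.2\;\ge\;4.7.
\]
Now \eqref{eq:dual} gives $\Ex[|M|]\ge\frac{47}{90}\,|M^*|$.
\end{proof}

\begin{thebibliography}{DRSY26b}

\bibitem[BM08]{BM08}
B.~Birnbaum and C.~Mathieu.
On-line bipartite matching made simple.
\emph{SIGACT News}, 39(1):80--87, 2008.

\bibitem[CCWZ14]{CCWZ14}
T.-H.~H. Chan, F.~Chen, X.~Wu, and Z.~Zhao.
Ranking on arbitrary graphs: Rematch via continuous LP with monotone and boundary condition constraints.
In \emph{SODA}, pages 1112--1122, 2014.

\bibitem[DJK13]{DJK13}
N.~R. Devanur, K.~Jain, and R.~D. Kleinberg.
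Randomized primal-dual analysis of RANKING for online bipartite matching.
In \emph{SODA}, pages 101--107, 2013.

\bibitem[DRSY26a]{DRSY26a}
M.~Derakhshan, M.~Roghani, M.~Saneian, and T.~Yu.
Improved approximation for Ranking on general graphs.
In \emph{SODA}, 2026. arXiv:2511.06504.

\bibitem[DRSY26b]{DRSY26b}
M.~Derakhshan, M.~Roghani, M.~Saneian, and T.~Yu.
A simple analysis of Ranking in general graphs.
In \emph{SOSA}, 2026. arXiv:2511.08801.

\bibitem[DY26]{DY26}
M.~Derakhshan and T.~Yu.
A unified framework for analysis of randomized greedy matching algorithms.
arXiv:2604.00331, 2026.

\bibitem[EFFS21]{EFFS21}
A.~Eden, M.~Feldman, A.~Fiat, and K.~Segal.
An economics-based analysis of RANKING for online bipartite matching.
In \emph{SOSA}, pages 107--110, 2021.

\bibitem[GM08]{GM08}
G.~Goel and A.~Mehta.
Online budgeted matching in random input models with applications to Adwords.
In \emph{SODA}, pages 982--991, 2008.

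\bibitem[HKT$^+$18]{HKTWZZ18}
Z.~Huang, N.~Kang, Z.~G. Tang, X.~Wu, Y.~Zhang, and X.~Zhu.
How to match when all vertices arrive online.
In \emph{STOC}, 2018. arXiv:1802.03905.
Journal version: Fully online matching, \emph{J.~ACM}, 67(3):17:1--17:25, 2020.

\bibitem[HPT$^+$19]{HPTTWZ19}
Z.~Huang, B.~Peng, Z.~G. Tang, R.~Tao, X.~Wu, and Y.~Zhang.
Tight competitive ratios of classic matching algorithms in the fully online model.
In \emph{SODA}, pages 2875--2886, 2019.

\bibitem[HTWZ20]{HTWZ20}
Z.~Huang, Z.~G. Tang, X.~Wu, and Y.~Zhang.
Fully online matching II: Beating Ranking and Water-filling.
In \emph{FOCS}, pages 1380--1391, 2020.

\bibitem[KVV90]{KVV90}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, pages 352--358, 1990.

\bibitem[TWZ20]{TWZ20}
Z.~G. Tang, X.~Wu, and Y.~Zhang.
Towards a better understanding of randomized greedy matching.
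In \emph{STOC}, pages 1097--1110, 2020.

\end{thebibliography}

\appendix

\section{Missing Proofs in Section~\ref{sec:preliminary}}\label{appendix:preli}

\begin{proof}[Proof of Lemma~\ref{lemma:unmatched}]
We use induction over the deadlines before the given moment.
Suppose that the original and the modified run have built the same matching before the deadline of $w$.
If $w\ne x$, then $w$ does not choose $x$ in the original run. Deleting a vertex that $w$ does not choose, or increasing its rank, leaves the decision of $w$ unchanged.
If $w=x$, then $x$ has no unmatched neighbor, since it stays unmatched in the original run. So neither run adds an edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:difference}]
Split the deadline of each vertex $w$ into steps, one for each neighbor $z$ of $w$ in $G$, in increasing order of rank. The step matches $w$ with $z$ if both lie in the current set of unmatched vertices.
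The runs on $G$ and on $G-x$ both execute this list of steps, starting from the sets $V$ and $V\setminus\{x\}$, respectively.
Suppose that before some step the two sets are $S$ and $S\cup\{p\}$, in either order, with $p\notin S$.
If the edge of this step joins $p$ to some $q\in S$, then only the run with the larger set takes it, and the two sets become $S$ and $S\setminus\{q\}$.
Any other edge is taken by both runs or by neither, and the difference remains $p$.
\end{proof}

\end{document}
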